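\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lam}{\lambda}
\newcommand{\two}{\tfrac12}
\newcommand{\Lv}{\Lambda_\oplus^{\mathtt{cbv}}}
\newcommand{\Ln}{\Lambda_\oplus^{\mathtt{cbn}}}
\newcommand{\Lb}{\Lambda_\oplus^{!}}
\newcommand{\m}{\mathtt m}
\newcommand{\n}{\mathtt n}
\newcommand{\mr}{\mathtt r}
\newcommand{\ms}{\mathtt s}
\newcommand{\mt}{\mathtt t}
\newcommand{\cC}{\mathbf C}
\newcommand{\cS}{\mathbf S}
\newcommand{\cL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\sred}{\to_{\mathsf s}}
\newcommand{\dred}{\to_{\mathsf d}}
\newcommand{\Red}{\Rightarrow}
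\newcommand{\sRed}{\Rightarrow_{\mathsf s}}
\newcommand{\dRed}{\Rightarrow_{\mathsf d}}
\newcommand{\bRed}{\Rightarrow_{\beta}}
\newcommand{\sfull}{\rightrightarrows_{\mathsf s}}
\newcommand{\pr}{\Rrightarrow}
\newcommand{\dpr}{\Rrightarrow_{\mathsf d}}
\newcommand{\spl}{\mathrel{\triangleright}}
\newcommand{\Obs}{\mathtt{Obs}}
\newcommand{\Lim}{\mathtt{Lim}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}

\title{Probabilistic Lambda Calculus:\\ a Short Proof of Confluence and Standardization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faggian and Ronchi della Rocca proved that their call-by-value and call-by-name probabilistic $\lam$-calculi satisfy confluence and standardization, both for finite reduction sequences and at the limit. We give one short proof for the two calculi, starting from the definitions. It uses no translation, and it assumes no confluence or standardization theorem. Standardization rests on the fact that surface contexts compose. The greatest limit distribution comes from a cofinal sequence, which serves all sets of observations at once.
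\end{abstract}

\section{Introduction}

Higher-order probabilistic programs are often modelled in the $\lam$-calculus with a fair coin: the term $M\oplus N$ continues as $M$ or as $N$, each with probability $\two$. If $\beta$-steps and coin tosses are allowed everywhere, the outcome depends on their order \cite{dLP}.

\begin{example}[Copying and tossing]
Take the term $(\lam x.zxx)(u\oplus v)$. Tossing first gives $zuu$ or $zvv$. Copying first can also give $zuv$ and $zvu$.
\end{example}

Faggian and Ronchi della Rocca \cite{FR} allow tosses only at \emph{surface} positions, and keep the $\beta$-rule of call-by-value (CbV) or call-by-name (CbN) in every context. Their main result is confluence and standardization, finitary and asymptotic, for the resulting calculi $\Lv$ and $\Ln$. It has five parts.
\begin{enumerate}
\item Reduction is confluent (Thm.~\ref{thm:conf}).
\item Any finite reduction can be replaced by surface steps followed by deep steps (Thm.~\ref{thm:std}).
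\item For any set of observations there is a greatest limit distribution, and it is invariant under reduction (Thm.~\ref{thm:greatest}).
\item When one observes values in CbV, or head normal forms in CbN, every limit distribution is the limit of a surface sequence (Thm.~\ref{thm:complete}).
\item For these observations, every full surface sequence converges to the greatest limit (Thm.~\ref{thm:eval}). So do left evaluation of closed terms in CbV and head evaluation in CbN (Cor.~\ref{cor:left}).
\end{enumerate}
We prove all five, for both calculi together.

\paragraph*{Content and Contributions}
Section~\ref{sec:background} recalls what the known proofs need, and explains the two observations that shorten them. Sections~\ref{sec:prelim} and~\ref{sec:calculi} contain the definitions. Section~\ref{sec:finitary} proves parts 1 and 2, Section~\ref{sec:limit} part 3, and Section~\ref{sec:asympt} parts 4 and 5. All the lemmas we use are proved here, including the classical ones.

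In \cite{FR} the CbN results are obtained through a third, linear calculus $\Lb$. We do not need it, but Section~\ref{sec:linear} shows that our proof applies to it too. There, the linearity condition of \cite{FR} has to be strengthened, since otherwise parts 1 and 5 fail.

\paragraph*{Related Work}
Two papers have already simplified parts of \cite{FR}. Accattoli, Faggian and Guerrieri \cite{AFG21} derive part 2 for CbV from factorization of $\beta_v$, which they take as known. Their linear swap condition is close to one direction of our Lemma~\ref{lem:transfer}. Faggian and Guerrieri \cite{FG} derive asymptotic completeness and normalization from factorization and local tests, without confluence. Our Section~\ref{sec:asympt} follows the plan of \cite{FR,FG}. Lemma~\ref{lem:rd} is Random Descent \cite{Newman,vO}, in the probabilistic form due to Faggian \cite{Fag}.

Parallel reduction is due to Tait and Martin-L\"of. Lemma~\ref{lem:triangle} is Takahashi's \cite{Tak}, and so is the idea of splitting a parallel step; Lemma~\ref{lem:split} is a variant of her main lemma. Its CbV case is sketched in a passage of the arXiv source of \cite{FR} that is not typeset. Kashima \cite{Kas} proves classical standardization without parallel reduction; we keep that relation because it also gives confluence. The way local diagrams are assembled in Section~\ref{sec:finitary} goes back to Hindley \cite{Hin}. The existence of cofinal sequences in countable confluent systems is due to Klop \cite{Klop} (see also \cite{EIR}). We have not seen it applied to limit distributions.

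\section{Background and Motivational Observations}\label{sec:background}

\subsection{Surface reduction is easier than left or head reduction}

In \cite{FR}, the finitary results are imported from other calculi. For CbV, terms are translated into Plotkin's calculus \cite{Plo}, where surface standardization is deduced from three results on left reduction by three further inductions. For CbN, terms are translated into $\Lb$, using \cite{GM}, and then into Simpson's calculus \cite{Sim}. The modular proof of \cite{AFG21} also needs factorization for the pure calculus. In \cite{AFG19} this is proved by attaching to each parallel step a numerical index, which is tracked through substitution.

A direct proof is shorter, because a surface step placed in a surface context is still a surface step. Head reduction lacks this property: $\lam x.\square$ and $\square N$ are head contexts, but $(\lam x.\square)N$ is not. For left reduction, whether $M\square$ is a left context depends on $M$. By contrast, surface reductions of several surface subterms can simply be run one after another. So after a $\beta$-step we may reduce the surface copies of the argument and postpone the other copies.

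\begin{example}
Let $I=\lam x.x$. In CbN, one parallel step leads from $(\lam x.xx)(II)$ to $II$. Two surface steps give $(II)(II)$ and then $I(II)$. The remaining step is deep.
\end{example}

\subsection{The greatest limit needs no analysis}

For arbitrary observations, the known proof of part 3 \cite{FR,Fag} has three stages. Limits are transported along an infinite confluence diagram. A limit of maximal total mass is then built by an $\varepsilon$-argument. Finally, a maximal limit is shown to be the greatest one. Indeed, in the abstract setting of \cite{Fag,FG}, confluence alone gives only a least upper bound of the limits.

Here, however, there are only \emph{countably many} reducts. A single sequence can therefore overtake each of them in turn, and this replaces all three stages.

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Binary relations}

We write $\to_1\cdot\to_2$ for ``first $\to_1$, then $\to_2$'', and $\to^*$ for the reflexive and transitive closure of $\to$. A relation is \emph{diamond} if $r\to s$ and $r\to t$ imply $s\to u$ and $t\to u$ for some $u$. It is \emph{confluent} if $\to^*$ is diamond. By tiling, a diamond relation is confluent.

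\subsection{Multidistributions and lifting}

A \emph{multidistribution} \cite{ADY} is a finite multiset $\m=[p_iM_i]_{i}$ of terms with weights $p_i>0$, such that $\sum_i p_i\le1$. Sum is multiset union, so equal terms are not merged. Scalars multiply the weights, and $[M]$ stands for $[1M]$. The \emph{mass} of a set $\bU$ of terms is $\m(\bU)=\sum_{i:M_i\in\bU}p_i$.

Let $\to_r$ relate terms to multidistributions. Its \emph{lifting} is given by
\[
[p_iM_i]_i\ \Red_r\ \textstyle\sum_i p_i\,\n_i ,
\]
where for each $i$ either $M_i\to_r\n_i$ or $\n_i=[M_i]$. The \emph{full lifting} $\rightrightarrows_r$ allows the second option only if $M_i$ has no $\to_r$-step.

Liftings are reflexive and closed under weighted sums, and hence so are their composites and their closures $\Red_r^*$. A diagram of lifted steps can therefore be closed for one element $M_i$ at a time. We call this arguing \emph{pointwise}.

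\section{The Calculi $\Lv$ and $\Ln$}\label{sec:calculi}

\subsection{Syntax}

Terms are given by $M::=x\mid\lam x.M\mid MM\mid M\oplus M$. We work up to renaming of bound variables, with the usual variable convention, and write $M\sub Nx$ for substitution. A \emph{value} is a variable or an abstraction. A \emph{head normal form} is a term $\lam x_1\dots x_k.\,yM_1\cdots M_n$ with $k,n\ge0$.

Every term has the form $c(M_1,\dots,M_n)$, or $c(\vec M)$, where the \emph{symbol} $c$ is a variable ($n=0$), a binder $\lam x$ ($n=1$), or application or $\oplus$ ($n=2$). The $n$ places are the \emph{slots} of $c$. The two calculi differ only in the following data.
\begin{center}\footnotesize
\begin{tabular}{l|l|l}
 & $\Lv$ & $\Ln$\\ \hline
\emph{arguments} $A,B$ & values & all terms\\ \hline
\emph{deep slots} & both slots of $\oplus$, & both slots of $\oplus$,\\
 & the body of $\lam x$ & right slot of application\\ \hline
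\emph{results} & values & head normal forms
\end{tabular}
\end{center}
A position in a term is \emph{surface} if the path to it from the root enters no deep slot. We write $\cC$ for a context, and $\cS$ for a context whose hole is at a surface position. These are the surface contexts of \cite{FR}:
\begin{align*}
\cS&::=\square\mid\cS M\mid M\cS &&\text{in CbV},\\
\cS&::=\square\mid\cS M\mid\lam x.\cS &&\text{in CbN}.
\end{align*}

\subsection{Reductions}

The \emph{redexes} are $(\lam x.P)A$, with $A$ an argument, and $P\oplus Q$. The reduction $\to$ consists of the steps
\begin{align*}
\cC((\lam x.P)A)&\ \to_\beta\ [\cC(P\sub Ax)],\\
\cS(P\oplus Q)&\ \to_\oplus\ [\two\cS(P),\two\cS(Q)].
\end{align*}
A step is \emph{surface} ($\sred$) if it contracts a redex at a surface position, and \emph{deep} ($\dred$) if it contracts one elsewhere. Every deep step is a $\beta$-step. For $\beta$-steps we often omit the brackets, and we write $=_\beta$ for the equivalence they generate. Lifting gives $\Red$, $\bRed$, $\sRed$, $\dRed$, and full lifting gives $\sfull$. Doing first the surface steps and then the deep ones, we have
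\begin{equation}\label{eq:sd}
{\Red}\ \subseteq\ {\sRed\cdot\dRed}.
\end{equation}

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item If $M\sred[p_iM_i]_i$, then $\cS(M)\sred[p_i\cS(M_i)]_i$ and $M\sub Ax\sred[p_iM_i\sub Ax]_i$, by the same rule ($\beta$ or $\oplus$).
\item The symbols at the surface positions of a term determine which of these positions hold a redex, and whether the term is a result.
\item A result has no surface redex.
\end{enumerate}
\end{fact}
\begin{proof}
Surface contexts are closed under composition and substitution, and $B\sub Ax$ is an argument if $A,B$ are. This gives 1. A $\oplus$-redex is recognized by its root. A $\beta$-redex is recognized by its root, the root of its left subterm and, in CbV only, the root of its right subterm. A value is recognized by its root, and a head normal form by its leftmost branch. All these positions are surface, which gives 2. A result has no other surface positions, and none of these holds a redex, which gives 3.
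\end{proof}

\section{Confluence and Standardization}\label{sec:finitary}

\subsection{Parallel reduction}

\emph{Parallel reduction} $\pr$ and \emph{deep parallel reduction} $\dpr$ are the relations on terms defined by the rules below. Neither of them tosses a coin.
\begin{gather*}
\frac{M_i\pr N_i\ \text{ for all } i}{c(\vec M)\pr c(\vec N)}\,(c)
\qquad
\frac{P\pr P'\quad A\pr A'}{(\lam x.P)A\pr P'\sub{A'}x}\,(\beta)\\[6pt]
\frac{M_i\pr N_i\text{ in deep slots}\qquad M_i\dpr N_i\text{ in the others}}{c(\vec M)\dpr c(\vec N)}\,(d)
\end{gather*}
Both are reflexive, and ${\dpr}\subseteq{\pr}$. If $A$ is an argument and $A\pr A'$, then $A'$ is an argument. We write $[p_iM_i]_i\pr[p_iN_i]_i$ if $M_i\pr N_i$ for all $i$, and likewise for $\dpr$. Immediate inductions on contexts and on derivations give
\begin{equation}\label{eq:par}
{\bRed}\subseteq{\pr}\subseteq{\bRed^*},\qquad{\dRed}\subseteq{\dpr}\subseteq{\dRed^*}.
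\end{equation}

\begin{lemma}[Substitution]\label{lem:subst}
If $M\pr M'$ and $A\pr A'$, then $M\sub Ax\pr M'\sub{A'}x$.
\end{lemma}
\begin{proof}
By induction on $M\pr M'$. The case $M=x$ is the hypothesis $A\pr A'$, and the other instances of $(c)$ follow by $(c)$. For $(\beta)$, let $M=(\lam y.P)B$ and $M'=P'\sub{B'}y$, with $y$ fresh. As $B\sub Ax$ is an argument, the induction hypothesis and $(\beta)$ give
\[
M\sub Ax\pr P'\sub{A'}x\sub{B'\sub{A'}x}y=M'\sub{A'}x.\qedhere
\]
\end{proof}

The next lemma will be read from $M$ to $N$ for confluence, and from $N$ to $M$ for standardization.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $M\dpr N$. Then $M$ and $N$ have surface redexes at the same positions, and $M$ is a result if and only if $N$ is. If $M\sred\m$ and $N\sred\n$ are steps at the same position, then $\m\pr\n$.
\end{lemma}
\begin{proof}
By rule $(d)$, the two terms have the same surface positions, with the same symbols. So Fact~\ref{fact}.2 gives the first claim. Following the path to the contracted position, we get $M=\cS(R)$ and $N=\cS'(R')$ with $R\dpr R'$. The subterms off the path are related by $\pr$, so $T\pr T'$ implies $\cS(T)\pr\cS'(T')$.

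If $R=P\oplus Q$, then $R'=P'\oplus Q'$ with $P\pr P'$ and $Q\pr Q'$, and we are done. If $R=(\lam x.P)A$, then $R'=(\lam x.P')A'$ with $P\pr P'$ and $A\pr A'$, and Lemma~\ref{lem:subst} applies.
\end{proof}

\subsection{Confluence}

\begin{lemma}\label{lem:triangle}
The relation $\pr$ is diamond.
\end{lemma}
\begin{proof}
Put $((\lam x.P)A)^\circ=P^\circ\sub{A^\circ}x$, and for all other terms put $c(M_1,\dots,M_n)^\circ=c(M_1^\circ,\dots,M_n^\circ)$. It suffices to show that $M\pr N$ implies $N\pr M^\circ$. We use induction on $M$. If $M$ is not a $\beta$-redex, the last rule is $(c)$, and we conclude by $(c)$. If $M=(\lam x.P)A$, then $N$ is $(\lam x.P')A'$ or $P'\sub{A'}x$, with $P\pr P'$ and $A\pr A'$. By induction $P'\pr P^\circ$ and $A'\pr A^\circ$. We conclude by $(\beta)$ in the first case and by Lemma~\ref{lem:subst} in the second.
\end{proof}

\begin{lemma}[Surface Diamond]\label{lem:diamond}
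Let $M\sred\m_1$ and $M\sred\m_2$ be steps at different positions. There is $\mr$ that is reached from each of $\m_1,\m_2$ by exactly one surface step in every element. The steps from $\m_1$ use the same rule as $M\sred\m_2$, and symmetrically.
\end{lemma}
\begin{proof}
Suppose the two redexes are disjoint, and contract to $[p_iP_i]_i$ and $[q_jQ_j]_j$. Contracting one changes neither the other nor the path to it. Both orders give $[p_iq_jM_{ij}]_{i,j}$, where $M_{ij}$ is $M$ with $P_i$ and $Q_j$ in place of the redexes.

Otherwise $M=\cS(R)$, where $R$ is one redex and the other is at a surface position strictly inside $R$. Then $R$ is not a $\oplus$-redex, so $R=(\lam x.P)A$. In CbV this is impossible, since the values $\lam x.P$ and $A$ have no surface redex. In CbN the inner step comes from a step $P\sred[p_iP_i]_i$. By Fact~\ref{fact}.1, both orders give $[p_i\cS(P_i\sub Ax)]_i$.
\end{proof}

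\begin{theorem}[Confluence]\label{thm:conf}
In $\Lv$ and in $\Ln$, $\Red$ is confluent.
\end{theorem}
\begin{proof}
By \eqref{eq:sd}, $({\sRed}\cup{\bRed^*})^*={\Red^*}$. We show that this union is diamond. The relation $\bRed^*$ is diamond by Lemma~\ref{lem:triangle} and \eqref{eq:par}. Now let $\m\sRed\mr$. We claim:
\begin{itemize}
\item[(a)] if $\m\sRed\n$, then $\n\sRed\mt$ and $\mr\sRed\mt$ for some $\mt$;
\item[(b)] if $\m\bRed\n$, then $\n\sRed\mt$ and $\mr\bRed^*\mt$ for some $\mt$.
\end{itemize}
We argue pointwise. If one side does nothing, or both contract the same position, the claims are trivial. Two surface steps at different positions are joined by Lemma~\ref{lem:diamond}. A deep step and a surface step are joined by Lemma~\ref{lem:transfer} and \eqref{eq:par}. Since (b) returns a single step $\n\sRed\mt$, it extends by induction to $\m\bRed^*\n$.
\end{proof}

\subsection{Surface Standardization}

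Write $M\spl N$ if surface $\beta$-steps lead from $M$ to some $R$ with $R\dpr N$. The number of steps may be zero.

\begin{lemma}[Split]\label{lem:split}
If $M\pr N$, then $M\spl N$.
\end{lemma}
\begin{proof}
We start with two remarks.
\begin{itemize}
\item[(i)] \emph{If $M_i\pr N_i$ in the deep slots of $c$, and $M_i\spl N_i$ in the others, then $c(\vec M)\spl c(\vec N)$.} Run the surface steps slot after slot (Fact~\ref{fact}.1), then apply $(d)$.
\item[(ii)] \emph{If $R\dpr R'$, $A\pr A'$ and $A\spl A'$, then $R\sub Ax\spl R'\sub{A'}x$.} Use induction on $R$. For $R=x$ this is a hypothesis. Otherwise apply (i), with Lemma~\ref{lem:subst} in the deep slots and the induction hypothesis in the others.
\end{itemize}
Now use induction on $M\pr N$. Rule $(c)$ is covered by (i). For $(\beta)$, the induction hypothesis gives $A\spl A'$, and surface $\beta$-steps from $P$ to some $R\dpr P'$. By Fact~\ref{fact}.1 and (ii),
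\[
(\lam x.P)A\sred P\sub Ax\sred^*R\sub Ax\spl P'\sub{A'}x.\qedhere
\]
\end{proof}

\begin{theorem}[Surface Standardization]\label{thm:std}
In $\Lv$ and in $\Ln$, for every finite or infinite sequence $\m_0\Red\m_1\Red\cdots$ there are $\m_0=\ms_0\sRed^*\ms_1\sRed^*\cdots$ with $\ms_k\dRed^*\m_k$ for all $k$. In particular,
\[
{\Red^*}\ =\ {\sRed^*\cdot\dRed^*}.
\]
\end{theorem}
\begin{proof}
Pointwise, Lemmas~\ref{lem:transfer} and~\ref{lem:split} give
\[
{\dpr\cdot\sRed}\ \subseteq\ {\sRed\cdot\pr}\ \subseteq\ {\sRed^*\cdot\dpr}.
\]
Induction on the number of surface steps gives ${\dpr\cdot\sRed^*}\subseteq{\sRed^*\cdot\dpr}$. Induction on the number of deep steps, with \eqref{eq:par}, then gives ${\dRed^*\cdot\sRed^*}\subseteq{\sRed^*\cdot\dRed^*}$. This inclusion and \eqref{eq:sd}, applied to $\ms_k\dRed^*\m_k\Red\m_{k+1}$, yield $\ms_{k+1}$.
\end{proof}

\section{Asymptotic Evaluation}\label{sec:limit}

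\begin{Def}[Observations and limits \cite{FR}]
A \emph{set of observations} is a family $\Obs$ of pairwise disjoint sets of terms, such that $\m\Red\n$ implies $\m(\bU)\le\n(\bU)$ for all $\bU\in\Obs$. The \emph{limit distribution} of an infinite sequence $\m_0\Red\m_1\Red\cdots$ is the function $\bU\mapsto\sup_k\m_k(\bU)$ on $\Obs$; the sequence \emph{converges} to it. The limit distributions of the sequences from $\m$ form the set $\Lim(\m)$, ordered as functions.
\end{Def}

\begin{theorem}[Greatest Limit and Adequacy]\label{thm:greatest}
In $\Lv$ and in $\Ln$, for every $\Obs$ and $\m$, the set $\Lim(\m)$ has a greatest element $\den\m$, given by
\begin{equation}\label{eq:den}
\den\m(\bU)=\sup\{\mr(\bU)\mid\m\Red^*\mr\}.
\end{equation}
One sequence from $\m$ converges to it for all choices of $\Obs$. Moreover, $\m\Red^*\n$ implies $\den\m=\den\n$.
\end{theorem}
\begin{proof}
No limit exceeds the right side of \eqref{eq:den}. A multidistribution has finitely many one-step reducts, so we can list all reducts of $\m$ as $\mr_1,\mr_2,\dots$, with repetitions if needed. Let $\mt_0=\m$. By confluence, choose $\mt_k$ to be a common reduct of $\mt_{k-1}$ and $\mr_k$. Then $\mt_k(\bU)\ge\mr_k(\bU)$ for every observation $\bU$. So the sequence $\mt_0\Red^*\mt_1\Red^*\cdots$ attains \eqref{eq:den}. (As $\Red$ is reflexive, each segment can be taken nonempty.)

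Let $\m\Red^*\n$. Every reduct of $\n$ is a reduct of $\m$, and every reduct of $\m$ reduces further to a reduct of $\n$. Hence the two suprema agree.
\end{proof}

\section{Asymptotic Standardization}\label{sec:asympt}

In this section, $\Obs$ is the partition of the results into $=_\beta$-classes. It is called $\mathcal V_\sim$ (CbV) or $\mathcal H_\sim$ (CbN) in \cite{FR}. The proofs apply unchanged if all results are put in one class.

If $M\dred N$, then $M=_\beta N$, and by Lemma~\ref{lem:transfer} both terms are results or neither is. Hence, for $\bU\in\Obs$,
\begin{equation}\label{eq:neutral}
\m\dRed^*\n\quad\text{implies}\quad\m(\bU)=\n(\bU).
\end{equation}
All steps from a result are deep, so this also shows that $\Obs$ is a set of observations.

\begin{theorem}[Asymptotic Completeness]\label{thm:complete}
In $\Lv$ and in $\Ln$, $\Lim(\m)$ is the set of limit distributions of the $\sRed$-sequences from $\m$.
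\end{theorem}
\begin{proof}
Given $\m=\m_0\Red\m_1\Red\cdots$, take $\ms_0\sRed^*\ms_1\sRed^*\cdots$ from Thm.~\ref{thm:std}, with nonempty segments. By \eqref{eq:neutral}, $\ms_k(\bU)=\m_k(\bU)$ for all $k$ and $\bU$. Masses never decrease, so the two sequences have the same limit. The converse holds because ${\sRed}\subseteq{\Red}$.
\end{proof}

\subsection{Surface, Left and Head Evaluation}

\begin{lemma}[Random Descent]\label{lem:rd}
Fix $\bU\in\Obs$. All $\sfull$-sequences of length $k$ from $\m$ end with the same mass on $\bU$. We call it $e_k(\m)$.
\end{lemma}
\begin{proof}
By induction on the length; length $0$ is trivial. A full sequence from $[p_iM_i]_i$ is a weighted sum of full sequences from the $[M_i]$. So it suffices to compare two sequences of length $k+1$ from $[M]$. Let their first steps lead to $\m_1$ and $\m_2$. By induction their final masses are $e_k(\m_1)$ and $e_k(\m_2)$, and we may assume $\m_1\ne\m_2$. By Lemma~\ref{lem:diamond}, every element of $\m_1$ and of $\m_2$ has a surface redex, and $\m_1\sfull\mr$ and $\m_2\sfull\mr$ for some $\mr$. Thus both masses are $0$ if $k=0$, and both are $e_{k-1}(\mr)$ if $k>0$.
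\end{proof}

\begin{theorem}[Surface Evaluation]\label{thm:eval}
In $\Lv$ and in $\Ln$, every infinite $\sfull$-sequence from $\m$ converges to $\den\m$.
\end{theorem}
\begin{proof}
Fix $\bU$. By Lemma~\ref{lem:rd}, all these sequences have the same limit $e(\m)=\lim_ke_k(\m)$ on $\bU$, and $\m(\bU)\le e(\m)\le\den\m(\bU)$. Each $e_k$ preserves weighted sums, hence so does $e$. If $M\sred\n$, then $e_{k+1}([M])=e_k(\n)$, so $e([M])=e(\n)$. Therefore $e$ is invariant under $\sRed$.

Let $\m\Red^*\mr$. Thm.~\ref{thm:std} gives $\m\sRed^*\ms\dRed^*\mr$, and by \eqref{eq:neutral}
\[
\mr(\bU)=\ms(\bU)\le e(\ms)=e(\m).
\]
So no limit from $\m$ exceeds $e(\m)$ on $\bU$.
\end{proof}

A \emph{left} step in CbV contracts a redex in a context $\cL::=\square\mid\cL M\mid V\cL$, with $V$ a value. A \emph{head} step in CbN contracts a redex in a context $\lam x_1\dots x_k.\,\square M_1\cdots M_n$. Both are surface steps.

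\begin{cor}[Left and Head Evaluation]\label{cor:left}
In $\Lv$, the full left sequence from a multidistribution $\m$ of closed terms converges to $\den\m$. In $\Ln$, the full head sequence from any $\m$ converges to $\den\m$. In these cases, the limits of arbitrary, of surface, and of left (resp.\ head) sequences have the same greatest element.
\end{cor}
\begin{proof}
In CbV, reduction preserves closedness, and a closed non-value has a left step, by induction on the term. Indeed $P\oplus Q$ is a redex. In $PQ$ we descend into the first of $P,Q$ that is not a value; if both are values, $P$ is an abstraction and $PQ$ is a redex.

In CbN, every term is $\lam x_1\dots x_k.\,TM_1\cdots M_n$ with $T$ a variable or a redex. So it is a result or has a head step.

By Fact~\ref{fact}.3, the two sequences are thus $\sfull$-sequences, and Thm.~\ref{thm:eval} applies.
\end{proof}

This completes the proof of the five parts.

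\section{The Probabilistic Linear Calculus}\label{sec:linear}

The calculus $\Lb$ has two more term formers, $!M$ and $\lam!x.M$. The deep slots are those of $!$ and of $\oplus$, and every term is an argument. The $\beta$-redexes are $(\lam x.P)A$ and $(\lam!x.P)\,!A$, and both contract to $P\sub Ax$. The results are the terms with no surface redex.

In \cite{FR}, terms are required to be \emph{affine}: in each subterm $\lam x.P$, the variable $x$ occurs at most once in $P$, and not under a $!$. This is too weak for parts 1 and 5.

\begin{example}[Counter-examples]
The affine term $(\lam x.z)(u\oplus v)$ reduces to $[z]$ and to $[\two z,\two z]$. These are distinct multidistributions of normal forms, so confluence fails. Next, let $\delta=\lam!y.\,y\,!y$. From $(\lam x.z)(\delta\,!\delta)$, one full surface sequence reaches $z$, while another contracts $\delta\,!\delta$ forever and has limit $0$.
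\end{example}

These examples do not affect the use of $\Lb$ for CbN in \cite{FR}, where all abstractions have the form $\lam!x$. We adopt the condition of \cite{FLV}: a term is \emph{strictly linear} if, in each subterm $\lam x.P$, the variable $x$ occurs exactly once in $P$, at a surface position of $P$.

\begin{theorem}
In $\Lb$, Theorems~\ref{thm:std} and~\ref{thm:complete} hold for all terms. Strictly linear terms are closed under reduction, and Theorems~\ref{thm:conf}, \ref{thm:greatest} and~\ref{thm:eval} hold for them.
\end{theorem}
\begin{proof}
Fact~\ref{fact} holds, as a $\beta$-redex is recognized by its root and the roots of its two subterms, which are surface. Give rule $(\beta)$, and the definition of $M^\circ$, one clause for each shape of $\beta$-redex. The proofs of Lemmas~\ref{lem:subst}, \ref{lem:transfer}, \ref{lem:triangle} and~\ref{lem:split} read the same for both shapes. Theorems~\ref{thm:std} and~\ref{thm:complete} follow as before.

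Now contract a redex $R$ in a strictly linear term. The terms that replace $R$ are strictly linear, since substitution leaves bound occurrences unchanged. Consider a binder $\lam y$ above $R$ whose variable occurs in $R$. The occurrence is surface, so $R$ is a $\beta$-redex. Either the occurrence is in the body $P$, or it is in $A$ with $R=(\lam x.P)A$ and $P=\cS'(x)$. In both cases $y$ occurs exactly once in $P\sub Ax$, at a surface position. So strict linearity is preserved.

Lemma~\ref{lem:diamond} has one new case: $M=\cS((\lam x.P)A)$, with an inner step $A\sred[p_iA_i]_i$. Here $P=\cS'(x)$ with no other occurrence of $x$, and both orders give $[p_i\cS(\cS'(A_i))]_i$. The remaining proofs are unchanged.
\end{proof}

We make no claim about part 3 for affine terms, which \cite{FR} deduces from confluence.

\section{Conclusion and Discussion}

Five short lemmas on terms support the whole theory of $\Lv$ and $\Ln$. Finitary standardization and asymptotic completeness use only three of them: Substitution, Transfer and Split. The evaluation theorem adds the Surface Diamond. Confluence uses the same lemmas, with Lemma~\ref{lem:triangle} in place of Split.

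The proof of Thm.~\ref{thm:greatest} uses nothing specific to probability. It gives a greatest limit in any confluent system in which each element has countably many reducts, for any monotone observation with values in an $\omega$-complete partial order.

\end{document}
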